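\documentclass[reqno,11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\hP}{\hat{\mathbf P}}
\newcommand{\hE}{\hat{\mathbf E}}
\newcommand{\wt}{\widetilde}
\newcommand{\Dir}{(\mathcal E,D(\mathcal E))}
\newcommand{\capa}{\operatorname{cap}_{\mathcal E}}

\title{A Short Construction of $\mathcal L^p$-strong Feller Diffusions\\ via Dirichlet Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

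\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Baur, Grothaus and Stilgenbauer which associates to a regular, strongly local Dirichlet form an $\mathcal L^p$-strong Feller diffusion solving the martingale problem from every point of a prescribed set. The laws of the process are glued directly on path space, and continuity at time zero follows from one exit time estimate. We also show that the semigroup is strong Feller without further assumptions. An example clarifies how the point separating hypothesis has to be read when the prescribed set is not open.
\end{abstract}

\noindent\textbf{AMS classification (2020):} Primary: 60J25, 31C25; Secondary: 60J35, 60J60

\section{Introduction}

The diffusion of a regular, strongly local Dirichlet form is determined only up to an unspecified set of starting points of capacity zero. Albeverio, Kondratiev and R\"ockner \cite{AKR03}, using also work of Dohmann \cite{Doh05}, removed this ambiguity for distorted Brownian motion by means of elliptic regularity. Baur, Grothaus and Stilgenbauer \cite{BGS13} turned the method into a general theorem, and Shin and Trutnau \cite{ST17} gave a variant for transition functions with densities. In this scheme one first builds a process with dyadic time parameter. The space of continuous paths is then embedded into its sample space, and the image is shown to be measurable and of full measure. Limits at time zero are obtained from supermartingales built with resolvent kernels. Finally the process is extended to real times and its law is identified again. A different route, through Ray cones, is taken by Beznea, C\^impean and R\"ockner \cite{BCR20}; there continuity at time zero remains a separate problem.

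The purpose of this article is to prove the general theorem \cite[Theo.~1.3]{BGS13} without dyadic process, resolvent kernels, regularization of paths or Ray cones. In Section \ref{SecKernels} we obtain the transition kernels by $L^p$-duality. In Section \ref{SecProcess} we glue the laws of the known diffusion along these kernels. This gives at once a Markov process in real time which solves the martingale problem and is continuous for $t>0$. The separating functions are then combined into a single barrier, which bounds the probability of leaving a ball early for almost every starting point. Both sides of the bound are continuous in the starting point, so it holds everywhere, and the paths are continuous at $t=0$. Section \ref{SecExample} contains an example and is not needed for the proof.

The idea of transferring path properties of the known diffusion to positive times by absolute continuity is due to \cite{AKR03,Doh05}, and the use of squares of separating functions is taken from \cite{AKR03}. Gluing along an entrance law is a standard device, see \cite{Sh88}. Bounding exit probabilities by stopping a test function is equally classical, and so is smoothing them by omitting an initial time interval, see \cite[Ch.~1]{CZ95}. Our contribution is to combine these devices so that the other steps of the scheme become unnecessary. No result of \cite{AKR03,Doh05,BGS13} is used in the proofs.

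\medskip
We now give the precise statements. Our terminology on Dirichlet forms is that of \cite{FOT11}.

\begin{condition}\label{CondSpace}
$(E,d)$ is a locally compact separable metric space, $\mu$ is a locally finite Borel measure on $E$ with full support, and $\Dir$ is a symmetric, regular, strongly local Dirichlet form on $L^2(E,\mu)$.
\end{condition}

For $1<p<\infty$ let $(T^p_t)_{t\ge0}$ be the strongly continuous sub-Markovian contraction semigroup on $L^p(E,\mu)$ which agrees on $L^1\cap L^\infty$ with the semigroup $(T^2_t)_{t\ge0}$ of the form. The domain $D(L_p)$ of its generator $L_p$ carries the graph norm.

\begin{condition}\label{CondReg}
There are $1<p<\infty$ and a Borel set $E_1\subset E$ with $\capa(E\setminus E_1)=0$ for which the following holds.
\begin{enumerate}
\item Each $u\in D(L_p)$ has a $\mu$-version $\wt u\in C(E_1)$, and $u\mapsto\wt u(x)$ is a bounded functional on $D(L_p)$ for each $x\in E_1$.
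\item For each $x\in E_1$ there is a sequence $(u_n)_{n\in\N}$ in $D(L_p)$ such that
\begin{enumerate}[label=(\alph*)]
\item either $u_n^2\in D(L_p)$ for all $n$, or $0\le\wt u_n\le1=\wt u_n(x)$ for all $n$;
\item the sequence is \emph{point separating in $x$}: there is a neighborhood $V$ of $x$ in $E$ such that for $z_k\in E_1$ and $y\in V$
\begin{equation}\label{EqSep}
z_k\to y\ \text{ and }\ \wt u_n(z_k)\to\wt u_n(x)\text{ for every }n\quad\Longrightarrow\quad y=x .
\end{equation}
\end{enumerate}
\end{enumerate}
\end{condition}

\begin{remark}\label{RemSep}
In \cite{BGS13} the bound in (i) is required locally uniformly in $x$, and (b) reads as follows: for each $y\ne x$ some $u_n$ satisfies $u_n(x)=1$ and $u_n(y)=0$. This implies \eqref{EqSep} with $V=E$, where $u_n(y)$ denotes the value given by continuity, $\lim_{E_1\ni z\to y}\wt u_n(z)$. Indeed, \eqref{EqSep} is a local form of the implication through which the hypothesis enters the proof in \cite[Lem.~3.8]{BGS13}.

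If $E_1$ is open, as in the application in \cite{BGS13}, one can take $V=E_1$, so separation from the points of $E_1$ suffices. For general $E_1$ the meaning of $u_n(y)$ at points $y\notin E_1$ is not specified in \cite{BGS13}, and it matters. If these points are ignored, or if $u_n(y)$ may be the value of an arbitrary $\mu$-version, then the theorem is false, see Section \ref{SecExample}.
\end{remark}

Let $E^\Delta=E\cup\{\Delta\}$ be the one-point compactification and $E_1^\Delta:=E_1\cup\{\Delta\}$. Functions on $E$ or $E_1$ are extended to $E^\Delta$ by zero. We write $\mathcal L^p$ for the $p$-integrable Borel functions on $E$, and $\mathcal B_b(E)$ for the bounded ones.

\begin{theorem}\label{TheoProcess}
Under Conditions \ref{CondSpace} and \ref{CondReg} there is a strong Markov process
\[
\mathbf M=\big(\Omega,\F,(\F_t)_{t\ge0},(X_t)_{t\ge0},(\PP_x)_{x\in E_1^\Delta}\big)
\]
with state space $E_1$, cemetery $\Delta$ and $\PP_x(X_0=x)=1$, whose paths are continuous from $[0,\infty)$ into $E^\Delta$. For $t>0$ and $f\in\mathcal L^p$ its transition semigroup satisfies $P_tf\in C(E_1)$, and $P_tf$ is a $\mu$-version of $T^p_tf$, hence of $T^2_tf$ if $f$ is bounded and integrable. For all $u\in D(L_p)$ and $x\in E_1$ the process
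\[
M^{[u]}_t:=\wt u(X_t)-\wt u(X_0)-\int_0^tL_pu(X_s)\,ds,\qquad t\ge0,
\]
is an $(\F_t)$-martingale under $\PP_x$.
\end{theorem}

The next result shows that the compactness and equicontinuity assumptions of \cite[Theo.~1.5]{BGS13}, and the conservativity assumption of \cite[Rem.~1.6]{BGS13}, are not needed for the strong Feller property.

\begin{theorem}\label{TheoFeller}
Under the same conditions $P_t\mathcal B_b(E)\subset C(E_1)$ for all $t>0$, and the resolvent of $\mathbf M$ also maps $\mathcal B_b(E)$ into $C(E_1)$. If $\Dir$ is conservative, so is $\mathbf M$.
\end{theorem}

Both theorems are proven at the end of Section \ref{SecProcess}. We do not revisit the elliptic estimates by which Condition \ref{CondReg} is verified for the diffusions in \cite{BGS13}.

\section{Construction of the transition kernels}\label{SecKernels}

We fix $p$ and write $T_t$, $L$ for $T^p_t$, $L_p$. Since $\mu$ has full support and $\mu(E\setminus E_1)=0$, we have the following principle.
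\begin{equation}\label{EqPrinciple}
\text{If $\varphi,\psi\in C(E_1)$ and $\varphi\le\psi$ $\mu$-a.e.\ on an open set $U$, then $\varphi\le\psi$ on $U\cap E_1$.}
\end{equation}
In particular, continuous versions are unique.

Let $W^\circ$ be the set of paths $[0,\infty)\to E^\Delta$ which are continuous on $(0,\infty)$. It carries the coordinates $X_t$, the shifts $\theta_t$, and the $\sigma$-algebras $\F^0_t=\sigma(X_s:s\le t)$ and $\F^0=\sigma(X_s:s\ge0)$. The Polish space $W=C([0,\infty),E^\Delta)$ is a measurable subset of $W^\circ$, and $\theta_tW^\circ\subset W$ for $t>0$. A path is called \emph{admissible} if it takes its values in $E_1^\Delta$ and stays at $\Delta$ once it gets there. Along an admissible path in $W$, the map $t\mapsto\varphi(X_t)$ is right continuous for every $\varphi\in C(E_1)$.

Apart from elementary measure, semigroup and martingale theory we use three classical results. All three are used in \cite{BGS13} as well.

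\begin{description}
\item[(A) Stein's analyticity theorem] \cite[Theo.~1.4.2]{Da89}. The semigroup $(T_t)$ is analytic. In particular, $T_t$ is a bounded operator from $L^p(E,\mu)$ into $D(L)$ for $t>0$.

\item[(F) Fukushima's diffusion] \cite[Theo.~7.2.1, 4.5.3, 4.2.1]{FOT11}. There is a Borel family $(\hP_y)_{y\in E^\Delta}$ of probability measures on $W$ with $\hP_y(X_0=y)=1$ which has the Markov property and is absorbed at $\Delta$. Its kernels $\hat P_t(y,\cdot):=\hP_y(X_t\in\cdot)$ satisfy $\hat P_tf=T_tf$ $\mu$-a.e.\ for $f\in C_c(E)$. If $O_k$ are decreasing open sets with $\capa(O_k)\to0$, then their hitting times tend to $\infty$ $\hP_y$-a.s.\ for $\mu$-a.e.\ $y$.

\item[(K) Kolmogorov's extension theorem] \cite[Theo.~6.14]{Ka02}. Let $\phi_n:W\to W$ be Borel maps and $\nu_n$ probability measures on $W$ with $\nu_n=\nu_{n+1}\circ\phi_n^{-1}$, $n\in\N$. Then there are random paths $Y^n$ on a common probability space with laws $\nu_n$ and $Y^n=\phi_n(Y^{n+1})$ for all $n$.
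\end{description}

Choose $O_k\supset E\setminus E_1$ in (F). Let $W_1\subset W$ be the Borel set of paths which are absorbed at $\Delta$ and whose hitting times of $O_k$ tend to $\infty$. These paths are admissible, and
\begin{equation}\label{EqW1}
\hP_y(W_1)=1\qquad\text{for $y=\Delta$ and for $\mu$-a.e.\ }y\in E .
\end{equation}
We shall use repeatedly that a probability measure on $E^\Delta$ is determined by the integrals of the functions in $C_c(E)$, or in a countable uniformly dense subset of $C_c(E)$.

\begin{lemma}\label{LemKernel}
There are probability kernels $P_t$, $t>0$, from $E_1^\Delta$ to $E^\Delta$ with $P_t(\Delta,\cdot)=\delta_\Delta$ and $P_t(x,\cdot)|_E\ll\mu$, such that
\begin{equation}\label{EqKernel}
P_tf=\wt{T_tf}\ \text{ on $E_1$ for }f\in\mathcal L^p,\qquad\text{and}\qquad P_s\hat P_t=P_{s+t}\ \text{ for }s,t>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in E_1$. By (A) and Condition \ref{CondReg}(i), $f\mapsto\wt{T_tf}(x)$ is a bounded functional on $L^p(E,\mu)$. Hence it equals $\int f k\,d\mu$ for some $k\in L^{p/(p-1)}(E,\mu)$. By \eqref{EqPrinciple} we have $0\le\wt{T_t1_C}(x)\le1$ whenever $\mu(C)<\infty$, so $k\mu$ is a sub-probability measure. Put the missing mass at $\Delta$ and call the result $P_t(x,\cdot)$. The function $P_t(\cdot,C)$ is continuous on $E_1$ if $\mu(C)<\infty$, hence Borel for every Borel set $C$. Finally, for $f\in C_c(E)$ the function $\hat P_tf$ is a version of $T_tf$ and vanishes at $\Delta$, so
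\[
P_s\hat P_tf(x)=\wt{T_sT_tf}(x)=P_{s+t}f(x).\qedhere
\]
\end{proof}

\section{Construction of the diffusion process}\label{SecProcess}

The first two lemmas do not use Condition \ref{CondReg}(ii).

\begin{lemma}\label{LemGlue}
For each $x\in E_1^\Delta$ there is a unique probability measure $\PP_x$ on $W^\circ$ such that $X_0=x$ a.s.\ and
\begin{equation}\label{EqGlue}
\PP_x(\theta_t^{-1}A)=\int\hP_y(A)\,P_t(x,dy)\qquad\text{for all }t>0,\ A\in\F^0 .
\end{equation}
These measures depend measurably on $x$ and have the following properties.
\begin{enumerate}
\item $\PP_x$-almost every path is admissible, and $X_t$ has law $P_t(x,\cdot)$ for $t>0$.
\item $\PP_y=\hP_y$ for $y=\Delta$ and for $\mu$-a.e.\ $y\in E_1$.
\item $\EE_x[F\circ\theta_s\,|\,\F^0_s]=\EE_{X_s}[F]$ for $s\ge0$ and bounded $\F^0$-measurable $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_t$ be the measure on $W$ given by the right hand side of \eqref{EqGlue}. The Markov property in (F) and \eqref{EqKernel} give $Q_s\circ\theta_t^{-1}=Q_{s+t}$. By (K) there are random paths $Y^n$ with laws $Q_{1/n}$ and $Y^n=\theta_{1/n-1/(n+1)}Y^{n+1}$. They fit together to a random path in $W^\circ$,
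\[
Y(0):=x,\qquad Y(t):=Y^n(t-1/n)\quad\text{for }t\ge1/n ,
\]
whose law $\PP_x$ satisfies \eqref{EqGlue}. The sets $\{X_0\in C\}\cap\theta_{1/n}^{-1}A$ form an intersection-stable generator of $\F^0$. This gives uniqueness and measurability in $x$.

(i): Since $P_t(x,\cdot)|_E\ll\mu$, \eqref{EqW1} and \eqref{EqGlue} show that a.s.\ $\theta_{1/n}X\in W_1$ for all $n$. The law of $X_t$ is read off from \eqref{EqGlue}.

(ii): For $f\in C_c(E)$ both $P_tf$ and $\hat P_tf$ are versions of $T_tf$. Using countably many $f$, we find that for $\mu$-a.e.\ $y$ we have $P_{1/n}(y,\cdot)=\hat P_{1/n}(y,\cdot)$ for all $n$. The same is true for $y=\Delta$. For such $y$ the Markov property in (F) shows that $\PP_y$ and $\hP_y$ agree on the above generator.

(iii): Let $0<\varepsilon<s$. By \eqref{EqGlue} and the Markov property in (F),
\[
\EE_x[F\circ\theta_s\,|\,\sigma(X_r:\varepsilon\le r\le s)]=\hE_{X_s}[F].
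\]
The right hand side equals $\EE_{X_s}[F]$ a.s.\ by (i) and (ii). Since $\varepsilon$ is arbitrary and $X_0$ is a.s.\ constant, the claim follows. The case $s=0$ is trivial.
\end{proof}

For $g\in\mathcal L^p$ put $I_tg:=\int_0^tT_sg\,ds$. As for every strongly continuous semigroup, $I_tg\in D(L)$ and $LI_tg=T_tg-g$. Thus $I_tg\to0$ in the graph norm as $t\downarrow0$, and therefore
\begin{equation}\label{EqSmall}
\lim_{t\downarrow0}\wt{I_tg}(x)=0\qquad\text{for all }x\in E_1 .
\end{equation}

\begin{lemma}\label{LemMart}
Let $x\in E_1$, $g\in\mathcal L^p$ and $u\in D(L)$. Then
\begin{equation}\label{EqOcc}
\EE_x\int_0^tg(X_s)\,ds=\wt{I_tg}(x),
\end{equation}
the integrals converging absolutely, and $M^{[u]}$ is an $(\F^0_t)$-martingale under $\PP_x$.
\end{lemma}

\begin{proof}
We may assume $g\ge0$. Let $0<\varepsilon<t$. By (A) the map $s\mapsto T_sg=T_{s-\varepsilon}T_\varepsilon g$ is continuous from $[\varepsilon,t]$ into $D(L)$. So evaluation at $x$ commutes with its integral:
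\[
\wt{I_tg}(x)-\wt{I_\varepsilon g}(x)=\int_\varepsilon^tP_sg(x)\,ds=\EE_x\int_\varepsilon^tg(X_s)\,ds .
\]
Letting $\varepsilon\downarrow0$ gives \eqref{EqOcc}. In particular $M^{[u]}_t$ is integrable and, up to a null set, independent of the version of $Lu$. The identity $T_tu-u=I_tLu$ now says that $\EE_yM^{[u]}_t=0$ for every $y\in E_1$, and this is trivial for $y=\Delta$. Since $M^{[u]}_{s+t}-M^{[u]}_s=M^{[u]}_t\circ\theta_s$, the martingale property follows from Lemma \ref{LemGlue}(iii).
\end{proof}

It remains to treat time zero. The separating functions are used only to produce the following barrier.

\begin{lemma}\label{LemBarrier}
Let $x\in E_1$, and let $B$ be an open ball around $x$ whose closure is compact and contained in $V$. Then there is $w\in D(L)$ such that $v:=\wt w(x)-\wt w$ satisfies $v\ge0$ on $E_1$ and $v\ge1$ on $\partial B\cap E_1$.
\end{lemma}

\begin{proof}
Put $w_n:=2\wt u_n(x)u_n-u_n^2$ in the first case of Condition \ref{CondReg}(ii)(a), and $w_n:=u_n$ in the second. Then $v_n:=\wt w_n(x)-\wt w_n$ equals $(\wt u_n-\wt u_n(x))^2$ or $|\wt u_n-\wt u_n(x)|$, respectively. Suppose that for every $k$ there is $z_k\in\partial B\cap E_1$ with $(v_1+\dots+v_k)(z_k)<1/k$. A subsequence converges to a point of $\partial B$, which contradicts \eqref{EqSep}. So $w:=k(w_1+\dots+w_k)$ has the required properties for some $k$.
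\end{proof}

\begin{lemma}\label{LemZero}
$\PP_x(W)=1$ for every $x\in E_1$.
\end{lemma}

\begin{proof}
Take $B,w,v$ as in Lemma \ref{LemBarrier}. Put $g:=|Lw|$ and $\tau:=\inf\{r\ge0:X_r\notin B\}$, and let $t>0$. Consider first a point $y\in B\cap E_1$ with $\PP_y=\hP_y$. Under $\PP_y$ the paths are admissible and continuous on $[0,\infty)$. Hence $X_{t\wedge\tau}\in E_1$, and $X_\tau\in\partial B$ if $\tau<\infty$. Optional stopping for the right continuous martingale $M^{[w]}$ and \eqref{EqOcc} yield
\begin{equation}\label{EqExit}
\PP_y(\tau\le t)\le\EE_y\,v(X_{t\wedge\tau})=v(y)-\EE_y\int_0^{t\wedge\tau}Lw(X_r)\,dr\le v(y)+\wt{I_tg}(y).
\end{equation}
For $0<s<t$ let $A_s:=\{X_r\in B\text{ for all }r\in[s,t]\}$. By \eqref{EqExit} and Lemma \ref{LemGlue}(ii),
\begin{equation}\label{EqKey}
\PP_y(A_s)\ge1-v(y)-\wt{I_tg}(y)\qquad\text{for $\mu$-a.e.\ }y\in B .
\end{equation}
Both sides are continuous functions of $y\in E_1$. Indeed, \eqref{EqGlue} gives $\PP_y(A_s)=P_sh(y)$ with $h(z):=\hP_z(\tau>t-s)$, and $h\in\mathcal L^p$ because $0\le h\le1_B$. By \eqref{EqPrinciple}, the inequality \eqref{EqKey} therefore holds at $y=x$, where $v(x)=0$. Letting $s\downarrow0$ we get
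\[
\PP_x\big(X_r\in B\text{ for all }r\in(0,t]\big)\ge1-\wt{I_tg}(x).
\]
By \eqref{EqSmall} the right hand side tends to $1$ as $t\downarrow0$. So the path a.s.\ stays in $B$ for a positive time. Applying this to a sequence of balls shrinking to $x$ proves the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{TheoProcess}}]
Let $\Omega$ be the set of admissible paths in $W$. By Lemmas \ref{LemGlue} and \ref{LemZero} it contains a set of full $\PP_x$-measure for every $x\in E_1^\Delta$, so we can restrict these measures to $\Omega$. Let $\F$ and $(\F_t)$ be the usual completed, right continuous augmentations of $\F^0$ and $(\F^0_t)$. We obtain a Markov process with continuous paths, whose transition semigroup $(P_t)$ has the stated properties by Lemma \ref{LemKernel}. The martingales of Lemma \ref{LemMart} are right continuous, hence they are also $(\F_t)$-martingales.

The strong Markov property follows by the usual approximation. Let $\sigma$ be an $(\F_t)$-stopping time, $A\in\F_\sigma$ with $A\subset\{\sigma<\infty\}$, $f\in C_c(E)$ and $t>0$. Put $\sigma_n:=2^{-n}(\lfloor2^n\sigma\rfloor+1)$. Each set $A\cap\{\sigma_n=s\}$ belongs to $\F^0_s$ up to a $\PP_x$-null set, so Lemma \ref{LemGlue}(iii) gives
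\[
\EE_x[f(X_{\sigma_n+t});A]=\EE_x[P_tf(X_{\sigma_n});A].
\]
Both $f$ and $P_tf$ are bounded and continuous on $E_1$, hence right continuous along paths. Letting $n\to\infty$, we conclude that on $\{\sigma<\infty\}$ the conditional law of $X_{\sigma+t}$ given $\F_\sigma$ is $P_t(X_\sigma,\cdot)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{TheoFeller}}]
Let $f\in\mathcal B_b(E)$ with $|f|\le1$, let $0<s<t$, and let $B$ be a relatively compact open neighborhood of $x\in E_1$. On $E_1$ we have
\[
|P_tf-P_s(1_BP_{t-s}f)|\le1-P_s1_B ,
\]
and both $P_s(1_BP_{t-s}f)$ and $P_s1_B$ are continuous. Hence
\[
\limsup_{E_1\ni y\to x}|P_tf(y)-P_tf(x)|\le2\,\PP_x(X_s\notin B),
\]
which tends to $0$ as $s\downarrow0$. The statement on the resolvent $\int_0^\infty e^{-\lambda t}P_tf\,dt$ follows by dominated convergence. If the form is conservative, then $P_t1_E=1$ $\mu$-a.e., hence everywhere on $E_1$ by \eqref{EqPrinciple}.
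\end{proof}

\section{An example concerning the point separating condition}\label{SecExample}

We justify the last claim of Remark \ref{RemSep}. The example is Brownian motion on $\R^3$ with the origin blown up to a sphere. In contrast to the examples of \cite{BCR22}, the set that is removed has capacity zero.

Let $E:=[0,\infty)\times\mathbb S^2$, $\mu:=r^2\,dr\,d\vartheta$ and $\pi(r,\vartheta):=r\vartheta\in\R^3$. Composition with $\pi$ identifies $L^2(\R^3,dz)$ with $L^2(E,\mu)$. Let $\Dir$ be the Dirichlet form corresponding to $\frac12\int|\nabla f|^2dz$ on $H^{1,2}(\R^3)$. It is strongly local. A compactly supported Lipschitz function on $E$, viewed as a function of $z=r\vartheta$, is bounded and has gradient $O(1/|z|)$, so it belongs to $D(\mathcal E)$. These functions are dense in $C_c(E)$ and include $C_c^\infty(\R^3)\circ\pi$. Hence the form is regular. The functions $(2-r/\varepsilon)^+\wedge1$ have squared $H^{1,2}$-norm $O(\varepsilon)$, so $\capa(\{r=0\})=0$.

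Fix $x_0=(0,\vartheta_0)$, and put $E_1:=\{r>0\}\cup\{x_0\}$ and $p:=2$. Then $D(L_2)=H^{2,2}(\R^3)\circ\pi$ embeds continuously into $C_b(E)$ by Sobolev's theorem. Choose $\varphi\in C_c^\infty(\R^3)$ with $0\le\varphi\le1=\varphi(0)$, and for $x\in E_1$ set
\[
u_n(y):=\varphi\big(n(\pi(y)-\pi(x))\big).
\]
Both alternatives of Condition \ref{CondReg}(ii)(a) hold. Since $\pi$ is injective on $E_1$, for each $y\in E_1\setminus\{x\}$ some $u_n$ satisfies $u_n(x)=1$ and $u_n(y)=0$. After changing $u_n$ to zero on the null set $E\setminus E_1$, this is true for all $y\in E\setminus\{x\}$.

Suppose that a process as in Theorem \ref{TheoProcess} exists. For $f\in C_c(E)$ the function $P_tf$ is the unique continuous version of $T^2_tf$ on $E_1$. So $\pi(X_t)$ has the centered Gaussian law with covariance $t\cdot\mathrm{Id}$ under $\PP_{x_0}$. The angular component of $X_t$ is then uniformly distributed on $\mathbb S^2$ for every $t>0$. Thus $X_t$ does not converge to $x_0$ as $t\downarrow0$, not even in probability, which is a contradiction. The hypothesis that fails is \eqref{EqSep} at $x_0$, because the continuous versions of the $u_n$ are constant on $\{r=0\}$.

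\end{document}
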